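\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
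\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rough conservation laws with fluxes of optimal H\"older regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove well-posedness in $L^1$ for the scalar conservation law $\dd u+\diver(A(x,u))\,\dd z=0$, driven by a weak geometric $p$-rough path with any $p\geq 2$, when the flux $A$ is of class $\Lip^\gamma$ with $\gamma>p$. The coefficients of the kinetic equation then have only $\gamma-1$ derivatives, one fewer than rough path theory requires for uniqueness of the characteristics. An example shows that the exponent $p$ cannot be lowered. For $1\leq p<2$ the same proof applies when $\gamma>3-2/p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the theory of Lyons \cite{Lyons}, a differential equation $\dd y=V(y)\,\dd z$ driven by a $p$-rough path has two regularity thresholds. Given $\gamma>p$, solutions exist when $V\in\Lip^{\gamma-1}$, and they are unique when $V\in\Lip^{\gamma}$; see \cite{FV}. The examples of Davie \cite{Davie} show that uniqueness can fail in between. Uniqueness results for rough transport equations accordingly place the noise coefficients above the second threshold \cite{BG,BDFT,GLN,NV}.

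This paper concerns the nonlinear equation
\begin{equation}\label{eq:scl}
\dd u+\sum_{i=1}^K\diver\big(A_i(x,u)\big)\,\dd z^i=0,\qquad u(0)=u_0,\qquad x\in\R^N,\ t\in[0,T].
\end{equation}
In the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}, the function $f=\ind_{u>\xi}$ solves a transport equation in the variables $(x,\xi)$,
\begin{equation}\label{eq:kin}
\dd f+\sum_{i=1}^K V_i\cdot\nabla f\,\dd z^i=\partial_\xi\,\dd m,\qquad V_i=(\partial_\xi A_i,-\diver_xA_i),
\end{equation}
where $m$ is an unknown nonnegative measure. The fields $V_i$ have one derivative fewer than the flux. The following works are the closest to ours.
\begin{itemize}
\item Lions, Perthame and Souganidis introduced test functions transported by the characteristics of \eqref{eq:kin}. They treated fluxes independent of $x$ in \cite{LPS1}, and $x$-dependent fluxes with a single path in \cite{LPS2}.
\item Gess and Souganidis \cite{GS} allowed $x$-dependent fluxes and several paths of arbitrary H\"older regularity $1/p$, assuming $V\in\Lip^{\gamma+2}$ with $\gamma>p$. Hofmanov\'a \cite{Hof} added an It\^o forcing. Noise acting linearly on the solution was studied by Friz and Gess \cite{FG}.
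\item Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT} gave an intrinsic formulation based on unbounded rough drivers. They proved well-posedness for $p\in[2,3)$, $V\in W^{3,\infty}$, $V(x,0)=0$ and $u_0\in L^1\cap L^2$. They also stated the expectation that $V\in W^{\gamma,\infty}$ with $\gamma>p$ should suffice, and that larger $p$ could be treated.
\end{itemize}

The condition expected in \cite{DGHT} is the uniqueness threshold for the characteristics. We show that the conservation law is well posed a full derivative below it. Our results, Theorems \ref{thm:main} and \ref{thm:sharp}, can be summarized as follows.

\smallskip\noindent
$\bullet$ For every $p\geq2$, equation \eqref{eq:scl} is well posed when $\gamma>p$ and
\[
A\in\Lip^\gamma_{\loc},\qquad V\in\Lip^{\gamma-1},\qquad \diver_xA(x,0)=0 .
\]
Thus $\gamma$ derivatives are required of the flux, and not of $V$. For Brownian motion, any $\gamma>2$ is enough.

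\smallskip\noindent
$\bullet$ The initial datum is only assumed integrable. The solution belongs to $C([0,T];L^1)$ and depends continuously on the datum, the flux and the rough path.

\smallskip\noindent
$\bullet$ The exponent $p$ is optimal in every dimension. For $\gamma<p$, smooth solutions of the driving problem cannot be completed in the rough path metric, because the solution map is discontinuous at the zero path. Our stability statement also fails at $\gamma=p$ when $p$ is not an integer.

\smallskip
For $1\leq p<2$ the same proof gives well-posedness when $\gamma>3-2/p$. We do not prove that this exponent is optimal, and we leave open the borderline case of an integer $\gamma=p$.

Let us describe the method. Since the characteristics are not available, we use on a time interval of length $h^p$ the flow of $V$ mollified at a scale $r$ close to $h$ (when $p\geq2$). Halving the interval changes the mollification, and perturbs the flow by a field $U$ of size $hr^{\gamma-1}$. After doubling the variables, the commutator estimate of DiPerna and Lions \cite{DL} bounds the resulting error by $\|DU\|_\infty\approx h^{\gamma-1}$. Summation over $h^{-p}$ intervals would then require $\gamma>p+1$.

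We recover the missing derivative from two observations. First, up to terms of higher order, $U$ is again of the form $(\partial_\xi W,-\diver_xW)$, with a flux $W$ of size $hr^\gamma$. Second, kinetic functions are monotone in $\xi$, so the commutator associated with such a field is bounded by $\|DW\|_\infty\approx h^\gamma$. The second observation is a kinetic version of the cancellation in Kru\v{z}kov's uniqueness proof \cite{Kru}; see also \cite{Has}. The main point is that it survives the rough dynamics at every order.

Several other ingredients are borrowed. Tying a smoothing scale to the time step comes from \cite{BG,DGHT}, and transported test functions come from \cite{LPS1,LPS2,GS}. The dyadic composition of flows is close to the construction of Bailleul \cite{Bai}. The use of generalized kinetic solutions follows \cite{Per,DV,DGHT}.

\subsection*{Outline of the paper}
Section \ref{sec:flows} contains the estimates on regularized flows, and Section \ref{sec:tensor} the commutator estimate. The notion of solution and the main results are stated in Section \ref{sec:setting}. We prove contraction in Section \ref{sec:uniq}, a priori bounds in Section \ref{sec:apriori}, and existence and stability in Section \ref{sec:exist}. Section \ref{sec:sharp} gives the counterexample.

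\section{General estimates for regularized flows}\label{sec:flows}

\subsection{Notation}
Let $d=N+1$. Points of $\R^d$ are written $\bx=(x,\xi)$ and $\by=(y,\zeta)$, and $B_R$ is the open ball of radius $R$ in $\R^d$. We write $g(\vp)$ for the integral of $\vp$ against a function or measure $g$.

For $\alpha=k+\alpha'$ with $k$ an integer and $\alpha'\in(0,1]$, $\Lip^\alpha$ is the space of functions whose derivatives of order $0,\dots,k$ are bounded, the last one being $\alpha'$-H\"older. Its norm $\|\cdot\|_\alpha$ is the sum of these sup norms and of the H\"older constant. In particular $\Lip^3=W^{3,\infty}$. For $W:\R^d\to\R^N$ we define the divergence-free field
\[
\cR W=(\partial_\xi W,-\diver_xW).
\]

Until the end of Section \ref{sec:exist} we fix $p\geq1$, $n=\lfloor p\rfloor$ and
\begin{equation}\label{eq:gamma}
\max\{p,\,3-2/p\}<\gamma\leq n+1 .
\end{equation}
The maximum equals $p$ when $p\geq2$. We also fix $A_1,\dots,A_K\in\Lip^\gamma_\loc(\R^d;\R^N)$ such that $V_i=\cR A_i\in\Lip^{\gamma-1}$. For a word $w=i_1\cdots i_l$ of length $|w|=l$, set $L_w=L_{i_1}\cdots L_{i_l}$, where $L_i=V_i\cdot\nabla$. The empty word gives the identity.

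Let $\bZ$ be a continuous weak geometric $p$-rough path in $\R^K$. Its components $Z^w_{st}$ stand for the integrals of $\dd z^{i_1}_{t_1}\cdots\dd z^{i_l}_{t_l}$ over $s<t_1<\dots<t_l<t$, and $Z^\emptyset=1$. There is a continuous control $\omega$ such that
\begin{equation}\label{eq:control}
|Z^w_{st}|\leq\omega(s,t)^{|w|/p},\qquad 1\leq|w|\leq n .
\end{equation}
All our notions are invariant under the time change $t\mapsto t+\omega(0,t)$. In the proofs we therefore take $\omega(s,t)=C_Z|t-s|$.

Constants denoted by $C$ or hidden in $\lesssim$ depend only on $N,K,p,\gamma,T,C_Z$ and a bound for $\|V\|_{\gamma-1}$. With a subscript $R$ they may also depend on $R$ and on local norms of $A$.

\subsection{Facts from rough path theory}
By Lyons' extension theorem, $Z^w$ is defined for all words and satisfies \eqref{eq:control} up to a constant depending on $|w|$ and $p$. We use three further standard results from \cite{FV}.
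\begin{enumerate}
\item[(F1)] \emph{Euler estimate} \cite[Corollary 10.15]{FV}. Let $\theta>p$, $U=(U_1,\dots,U_K)\in\Lip^{\theta-1}$, and let $y$ solve $\dd y=U(y)\,\dd\bZ$. Then, with $U_w$ defined as $L_w$,
\[
\Big|y_t-\sum_{|w|<\theta}Z^w_{st}(U_w\id)(y_s)\Big|\leq C_{p,\theta}\big(\|U\|_{\theta-1}\,\omega(s,t)^{1/p}\big)^\theta .
\]
\item[(F2)] \emph{Flows} \cite[Section 11.2]{FV}. If $U\in C_b^\infty$, the equation generates a flow of smooth diffeomorphisms $\Phi_{st}$, depending continuously on the driver. Each derivative of $\Phi_{st}-\id$ is bounded in terms of $\omega(s,t)$ and finitely many derivatives of $U$.
\item[(F3)] \emph{Approximation} \cite[Proposition 8.12]{FV}. The path $\bZ$ is a uniform limit of canonical lifts of Lipschitz paths which satisfy \eqref{eq:control} with a fixed multiple of $\omega$.
\end{enumerate}
After interpolation on a fine grid, the paths in (F3) may be taken piecewise linear. By approximation, the flows in (F2) obey the chain rule, and they preserve Lebesgue measure if the $U_i$ are divergence free.

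\subsection{Estimates over one time step}
Condition \eqref{eq:gamma} allows us to fix $\beta$ with
\[
\frac{p-1}{\gamma-1}<\beta<\frac1{3-\gamma\wedge2}\leq1 .
\]
To an interval $I=[s,t]$ with $0<|I|\leq1$ we attach the scales $h=h_I=|I|^{1/p}$ and $r=r_I=h^\beta$. By the choice of $\beta$, there is $\delta\in(0,1]$ such that
\begin{equation}\label{eq:scales}
hr^{\gamma-1}\leq h^{p+\delta},\qquad h/r\leq hr^{\gamma\wedge2-3}\leq h^\delta .
\end{equation}

Fix $\varrho\in C_c^\infty(B_1)$ with integral $1$ and vanishing moments of orders $1,\dots,n$, and let $\varrho_r=r^{-d}\varrho(\cdot/r)$. Let $r'=2^{-\beta/p}r$ be the scale attached to the halves of $I$. For $\la\in[0,1]$ set
\[
\cA=(\varrho_{r'}-\varrho_r)*A,\qquad G=\cR\cA,\qquad V^\la=\varrho_r*V+\la G .
\]
Taylor's formula gives, for each $k\geq0$,
\begin{equation}\label{eq:moll}
\|D^kV^\la\|_\infty\lesssim r^{-(k+1-\gamma)^+},\qquad\|D^kG\|_\infty\lesssim r^{\gamma-1-k},\qquad\|D^k\cA\|_{L^\infty(B_R)}\lesssim_Rr^{\gamma-k}.
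\end{equation}
It also gives $\|D^k(V^0-V)\|_\infty\lesssim r^{\gamma-1-k}$ for $k\leq n-1$.

Let $\Phi^\la_I$ be the flow from time $s$ to time $t$ of $\dd\bx=V^\la(\bx)\,\dd\bZ$, and write $\Phi_I=\Phi_I^0$. These maps preserve Lebesgue measure. If $I'$ and $I''$ are the left and right halves of $I$, then
\begin{equation}\label{eq:halves}
\Phi_I^1=\Phi_{I''}\circ\Phi_{I'} .
\end{equation}

\begin{lemma}\label{lem:step}
The following estimates hold uniformly in $I$ and $\la$.
\begin{enumerate}
\item[(i)] $\|\Phi_I^\la-\id\|_{\gamma\vee2}\lesssim h^\delta$ and $\|\partial_\la\Phi^\la_I\|_\infty\lesssim h^{p+\delta}$.
\item[(ii)] For $\vp\in C_c^\infty(\R^d)$,
\[
\Big\|\vp\circ\Phi_I-\sum_{|w|\leq n}Z^w_{st}L_w\vp\Big\|_\infty\lesssim h^{p+\delta}\|\vp\|_\gamma .
\]
\item[(iii)] The field $U=(D\Phi^\la_I)^{-1}\partial_\la\Phi_I^\la$ can be written as $U=\cR W+E$, where $W$ and $E$ are smooth and
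\[
\|DW\|_{L^\infty(B_R)}+\|E\|_{C^1(B_R)}\lesssim_Rh^{p+\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $I$, and denote by $L^\la_w$ the operators built from $V^\la$.

\smallskip\noindent\emph{Step 1: A long expansion.}
We claim that, for a large fixed $M$,
\begin{equation}\label{eq:long}
\Phi^\la=\id+\sum_{1\leq|w|\leq M}Z^w_{st}\,L^\la_w\id+O(h^{p+2}),
\end{equation}
where the error bound also holds for all derivatives in $(\bx,\la)$ of order at most $n+1$.

The map $\by\mapsto r^{-1}\Phi^\la(r\by)$ is the flow of the fields $V^\la(r\,\cdot)$, driven by the dilation of $\bZ$ by $1/r$. The control of this driver on $I$ is $C_Z(h/r)^p\leq C_Z$. We regard $\la$ as an extra coordinate with zero velocity, cutting off the term $\la G$ for large $|\la|$. By \eqref{eq:moll}, the rescaled fields are bounded in $C_b^k$ for every $k$, uniformly in $I$.

The rescaled Euler remainder of order $M$ is thus $O((h/r)^{M+1})$ by (F1), and it is bounded in $C_b^{2n+2}$ by (F2). By interpolation it is $O((h/r)^{(M+1)/2})$ in $C_b^{n+1}$. Undoing the scaling costs at most a factor $r^{-n}$. Since $h/r=h^{1-\beta}$, the claim follows for $M$ large.

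\smallskip\noindent\emph{Step 2: Proof of} (i).
If $|w|=l$, then $D^kL^\la_w\id$ is a sum of products of $l$ factors $D^{k_j}V^\la$, with $\sum_jk_j=l-1+k$. Since $\gamma>1$,
\[
\sum_j(k_j+1-\gamma)^+\leq(l+k-\gamma)^+\leq l-1+(k+1-\gamma)^+ .
\]
As $|Z^w_{st}|\lesssim h^l\leq hr^{l-1}$, we deduce from \eqref{eq:moll} and \eqref{eq:long} that
\begin{equation}\label{eq:DPhi}
\|D^k(\Phi^\la-\id)\|_\infty\lesssim hr^{-(k+1-\gamma)^+},\qquad0\leq k\leq n+1 .
\end{equation}
For $\gamma\leq2$ this gives $\|\Phi^\la-\id\|_2\lesssim hr^{\gamma-3}$. For $\gamma>2$, interpolation between $k=n$ and $k=n+1$ gives $\|\Phi^\la-\id\|_\gamma\lesssim h/r$. Both bounds are at most $h^\delta$.

Differentiation in $\la$ replaces one factor by $D^{k_j}G$. Bounding the other factors by $r^{-k_j}$, we get
\begin{equation}\label{eq:dlam}
\|D^k\partial_\la\Phi^\la\|_\infty\lesssim hr^{\gamma-1-k},\qquad k=0,1 .
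\end{equation}
By \eqref{eq:scales}, this completes the proof of (i).

\smallskip\noindent\emph{Step 3: Proof of} (ii).
Let $\|\vp\|_\gamma=1$. Along the flow, the pair $(\bx,\vp(\bx))$ solves the equation with fields $(V_i^0,V_i^0\cdot\nabla\vp)$, which are bounded in $\Lip^{\gamma-1}$. Hence (F1) yields
\[
\vp\circ\Phi=\sum_{|w|\leq n}Z^w_{st}L_w^0\vp+O(h^\gamma).
\]
The function $L_w\vp$ involves at most $|w|-1$ derivatives of $V$, so that $\|L^0_w\vp-L_w\vp\|_\infty\lesssim r^{\gamma-|w|}$. The total error is $O(hr^{\gamma-1})$, as required.

\smallskip\noindent\emph{Step 4: Proof of} (iii).
Call a field \emph{negligible} if its norm in $C^1(B_R)$ is $\lesssim_Rh^{p+\delta}$. Put $\kappa=r^{\gamma\wedge2-1}$. By \eqref{eq:moll} and \eqref{eq:scales},
\[
\|D^kV^\la\|_\infty\lesssim\kappa r^{-k}\quad(k\geq1),\qquad\kappa hr^{-2}\leq1 .
\]
Consider a product of $Z^w_{st}$, where $|w|=l$, of one factor $D^{k_0}\cA$, and of $l-1$ factors $D^{k_j}V^\la$, with $k_0+\dots+k_{l-1}=l$. Suppose that $k_j\geq1$ for some $j\geq1$. Then $l\geq2$, and the $C^1(B_R)$ norm of the product is bounded by a constant times
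\begin{equation}\label{eq:negl}
h^l\kappa r^{\gamma-l-1}\leq hr^{\gamma-1}\cdot\kappa hr^{-2}\leq h^{p+\delta}.
\end{equation}
Such a product is therefore negligible. Now define
\[
W=\sum_{l=1}^M\ \sum_{w=i_1\cdots i_l}Z^w_{st}\,D^{l-1}\cA_{i_l}\big[V^\la_{i_1},\dots,V^\la_{i_{l-1}}\big].
\]
By \eqref{eq:moll}, $\|DW\|_{L^\infty(B_R)}\lesssim_Rhr^{\gamma-1}\leq h^{p+\delta}$.

Expand $\cR W$ and $\sum_wZ^w_{st}\partial_\la L_w^\la\id$ by the Leibniz rule, recalling that $G=\cR\cA$. In both expansions, the terms in which no factor $V^\la$ is differentiated add up to
\[
\sum_{l=1}^M\ \sum_{w=i_1\cdots i_l}Z^w_{st}\,D^{l-1}G_{i_l}\big[V^\la_{i_1},\dots,V^\la_{i_{l-1}}\big].
\]
All the other terms are of the negligible type above. By \eqref{eq:long}, the field $\partial_\la\Phi^\la-\cR W$ is negligible.

Finally, since $\det D\Phi^\la=1$, estimate \eqref{eq:DPhi} shows that $(D\Phi^\la)^{-1}-\mathrm{Id}$ is $O(\kappa h/r)$ and that its gradient is $O(\kappa hr^{-2})$. By \eqref{eq:dlam} and \eqref{eq:negl}, the field $U-\partial_\la\Phi^\la$ is negligible as well.
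\end{proof}

\subsection{A dyadic decomposition}
Let $\pi_j(I)$ be the partition of $I$ into $2^j$ equal intervals. For $J\in\bigcup_j\pi_j(I)$ we define a diffeomorphism $\Theta_J$, which depends also on $I$. We start from $\Theta_I=\id$. If $J'$ and $J''$ are the left and right halves of $J$, we set
\[
\Theta_{J''}=\Theta_J,\qquad\Theta_{J'}=\Theta_J\circ\Phi_{J''}.
\]
Thus $\Theta_J$ is a composition of regularized flows, at most one from each generation. It leads from the right end of $J$ to the right end of $I$.

For a family $(g_t)$ of locally integrable functions and $I=[s,t]$, we introduce the defect
\[
\Delta_I(g,\vp)=g_t(\vp)-g_s(\vp\circ\Phi_I).
\]
We use the same notation on $\R^d\times\R^d$, where maps act diagonally: $(\Psi\circ\Theta)(\bx,\by)=\Psi(\Theta\bx,\Theta\by)$.

\begin{lemma}\label{lem:dyadic}
There is $\tau\in(0,1]$, with the same dependence as $C$, such that the following holds when $|I|\leq\tau$. Each of the maps $\Theta=\Theta_J$ and $\Theta=\Theta_J\circ\Phi_J^\la$ satisfies
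\begin{equation}\label{eq:Theta}
\|\Theta-\id\|_{\gamma\vee2}\leq Ch_I^\delta\leq\tfrac12 .
\end{equation}
Moreover, if $\vp$ is smooth and compactly supported and $s_J$ denotes the left end of $J$, then
\begin{equation}\label{eq:dyadic}
\Delta_I(g,\vp)=\sum_{J\in\pi_j(I)}\Delta_J(g,\vp\circ\Theta_J)+\sum_{i<j}\sum_{J\in\pi_i(I)}\int_0^1g_{s_J}\big(\partial_\la[\vp\circ\Theta_J\circ\Phi_J^\la]\big)\,\dd\la .
\end{equation}
On $\R^d$, the double sum is bounded by $Ch_I^{p+\delta}\|\nabla\vp\|_\infty\sup_t\|g_t\|_{L^1}$.
\end{lemma}

\begin{proof}
For $\Phi-\id$ in a bounded subset of $\Lip^{\gamma\vee2}$, the chain rule gives
\[
\|\psi\circ\Phi\|_{\gamma\vee2}\leq(1+C\|\Phi-\id\|_{\gamma\vee2})\|\psi\|_{\gamma\vee2}.
\]
Taking $\psi=\Theta-\id$, we see that composing $\Theta$ with $\Phi$ multiplies $1+\|\Theta-\id\|_{\gamma\vee2}$ by at most $1+C\|\Phi-\id\|_{\gamma\vee2}$. By Lemma \ref{lem:step}(i), a flow of generation $i$ contributes a factor $1+C2^{-i\delta/p}h_I^\delta$. This proves \eqref{eq:Theta}.

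By \eqref{eq:halves}, for any test function $\psi$,
\[
\Delta_J(g,\psi)=\Delta_{J''}(g,\psi)+\Delta_{J'}(g,\psi\circ\Phi_{J''})+g_{s_J}(\psi\circ\Phi^1_J-\psi\circ\Phi^0_J).
\]
Choosing $\psi=\vp\circ\Theta_J$ gives \eqref{eq:dyadic} by induction on $j$. The last assertion follows from Lemma \ref{lem:step}(i) and
\begin{equation}\label{eq:sum}
\sum_{i\geq0}\sum_{J\in\pi_i(I)}h_J^{p+\delta}=h_I^{p+\delta}\sum_{i\geq0}2^{-i\delta/p}\lesssim h_I^{p+\delta}.\qedhere
\end{equation}
\end{proof}

\section{Tensorization and a commutator estimate}\label{sec:tensor}

Write $\nabla^+=\nabla_\bx+\nabla_\by$ and $\partial^+=\partial_\xi+\partial_\zeta$. Fix a nonnegative $\jmath\in C_c^\infty(B_1)$ with integral $1$. For $R\geq1$, $\vp\in C_c^\infty(B_R)$ and $0<\ep\leq1/2$, we consider the kernel
\begin{equation}\label{eq:kernel}
\mathcal K_\ep(\bx,\by)=\vp(\bx)\,\jmath_\ep(\bx-\by),\qquad\jmath_\ep=\ep^{-d}\jmath(\cdot/\ep).
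\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\Theta$ be smooth with $\|\Theta-\id\|_2\leq\eta\leq1/2$, and let $\Psi=\mathcal K_\ep\circ\Theta$. Then $\Psi$ is supported in $S=\{\bx\in B_{R+1},\ |\bx-\by|\leq2\ep\}$, and
\begin{align}
|\nabla^+\Psi|&\lesssim\ep^{-d}\big(\|\nabla\vp\|_\infty+\eta\|\vp\|_\infty\big),\label{eq:k1}\\
|\Psi|+\ep|\nabla_\by\Psi|+\ep|\nabla_\by\nabla^+\Psi|&\lesssim\ep^{-d}\|\vp\|_{C^1}.\label{eq:k2}
\end{align}
\end{lemma}

\begin{proof}
The support property follows from $|\Theta\bx-\Theta\by|\geq|\bx-\by|/2$. We have
\[
\nabla^+\Psi=\nabla(\vp\circ\Theta)(\bx)\,\jmath_\ep(\Theta\bx-\Theta\by)+\vp(\Theta\bx)\,\big(D\Theta(\bx)-D\Theta(\by)\big)^{T}\nabla\jmath_\ep(\Theta\bx-\Theta\by),
\]
and $|D\Theta(\bx)-D\Theta(\by)|\lesssim\eta\ep$ on $S$. This gives \eqref{eq:k1}. A derivative in $\by$, applied to $\Psi$ or to this formula, costs at most a factor $C/\ep$. This gives \eqref{eq:k2}.
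\end{proof}

The next estimate is where a derivative is gained. Its right-hand side contains no derivative of $\cR W$.

\begin{proposition}\label{prop:comm}
Let $\Psi$ be as in Lemma \ref{lem:kernel}. Let $f,g:\R^d\to[0,1]$ be measurable and monotone in the last variable, and let $U=\cR W+E$ with $W,E$ smooth. Then, uniformly in $\ep$,
\[
\Big|\iint f(\bx)g(\by)\big(U(\bx)\cdot\nabla_\bx\Psi+U(\by)\cdot\nabla_\by\Psi\big)\,\dd\bx\,\dd\by\Big|\lesssim_R\|\vp\|_{C^1}\big(\|DW\|_{L^\infty(B_{R+2})}+\|E\|_{C^1(B_{R+2})}\big).
\]
\end{proposition}

\begin{proof}
Denote the right-hand side by $\Lambda$, and put $c=\diver_xW$ and $[W]=W(\by)-W(\bx)$. Recall that $\nabla_y$ is the gradient in the first $N$ components of $\by$. Define
\begin{align*}
q_0&=U(\bx)\cdot\nabla^+\Psi+\big(E(\by)-E(\bx)\big)\cdot\nabla_\by\Psi-[W]\cdot\nabla_y\partial^+\Psi-c(\by)\,\partial^+\Psi,\\
q_1&=[W]\cdot\nabla_y\Psi+c(\by)\Psi,\\
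q_2&=[W]\cdot\nabla_y\Psi+c(\bx)\Psi .
\end{align*}
Since $\partial^+[W]=\partial_\zeta W(\by)-\partial_\xi W(\bx)$, we find
\begin{align*}
q_0+\partial_\xi q_1+\partial_\zeta q_2&=U(\bx)\cdot\nabla^+\Psi+\big(E(\by)-E(\bx)\big)\cdot\nabla_\by\Psi+\partial^+[W]\cdot\nabla_y\Psi+\big(c(\bx)-c(\by)\big)\partial_\zeta\Psi\\
&=U(\bx)\cdot\nabla_\bx\Psi+U(\by)\cdot\nabla_\by\Psi .
\end{align*}
By Lemma \ref{lem:kernel}, each $q_i$ is supported in $S$ and bounded by $C\Lambda\ep^{-d}$. As $|S|\lesssim R^d\ep^d$, the contribution of $q_0$ is $\lesssim_R\Lambda$.

For $q_1$ we integrate by parts in $\xi$. The measure $|\partial_\xi f(x,\cdot)|$ has mass at most $1$, so
\[
\Big|\iint f(\bx)g(\by)\,\partial_\xi q_1\Big|\leq\int_{|x|\leq R+1}\int_\R\Big(\int|q_1(\bx,\by)|\,\dd\by\Big)|\partial_\xi f(x,\dd\xi)|\,\dd x\lesssim_R\Lambda .
\]
The term $q_2$ is treated in the same way, using the monotonicity of $g$.
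\end{proof}

\section{Rough conservation laws I: Setting and results}\label{sec:setting}

\begin{hypothesis}\label{hyp:A}
For $i=1,\dots,K$, we have $A_i\in\Lip^\gamma_\loc(\R^d;\R^N)$, $V_i=\cR A_i\in\Lip^{\gamma-1}(\R^d;\R^d)$, and $\diver_xA_i(x,0)=0$ for all $x$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:Z}
The driver $\bZ$ is a continuous weak geometric $p$-rough path on $[0,T]$, with control $\omega$ as in \eqref{eq:control}.
\end{hypothesis}

Hypothesis \ref{hyp:A} becomes weaker as $\gamma$ decreases, so the upper bound in \eqref{eq:gamma} is no restriction.

A \emph{kinetic function} is a measurable $f:\R^d\to[0,1]$, nonincreasing in $\xi$, such that $\chi=f-\ind_{\xi<0}$ is integrable. For a distribution $g$ we set
\[
\|g\|_{-\gamma,R}=\sup\big\{|g(\vp)|:\ \vp\in C_c^\infty(B_R),\ \|\vp\|_\gamma\leq1\big\}.
\]

\begin{definition}\label{def:sol}
A \emph{generalized kinetic solution} is a family $(f_t)_{t\in[0,T]}$ of kinetic functions, with $\sup_t\|\chi_t\|_{L^1}<\infty$, for which there is a nondecreasing family $(m_t)_{t\in[0,T]}$ of nonnegative Radon measures on $\R^d$ with the following properties.
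\begin{enumerate}
\item[(a)] $m_0=0$, and $m_T(B_R)=o(R)$ as $R\to\infty$.
\item[(b)] Set $m_{st}=m_t-m_s$ and define $f^\natural$ by
\begin{equation}\label{eq:exp}
f_t(\vp)=\sum_{|w|\leq n}Z^w_{st}\,f_s(L_w\vp)-m_{st}(\partial_\xi\vp)+f^\natural_{st}(\vp),\qquad\vp\in C_c^\infty(\R^d).
\end{equation}
Then, for every $R$, the sum $\sum_{[s,t]\in\pi}\|f^\natural_{st}\|_{-\gamma,R}$ tends to $0$ with the mesh of the partition $\pi$ of $[0,T]$.
\end{enumerate}
If $f_t=\ind_{u_t>\xi}$ for every $t$, we call $u$ a \emph{kinetic solution} of \eqref{eq:scl}.
\end{definition}

For $I=[s,t]$ we also write $m_I=m_{st}$ and $f_I^\natural=f^\natural_{st}$.

\begin{remark}
Under the assumptions of \cite{DGHT}, replacing $A$ by $A-A(\cdot,0)=\int_0^\xi\partial_\xi A$ leaves $V$ unchanged and gives Hypothesis \ref{hyp:A} with $\gamma=3$. Then \eqref{eq:exp} is the expansion used there for the representatives $f^\pm$. That paper requires $m$ to be finite and $f^\natural$ to be bounded locally by a power greater than $1$ of a regular control. Conditions (a) and (b) relax these two requirements.
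\end{remark}

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let $p\geq1$ and let $\gamma$ satisfy \eqref{eq:gamma}; for $p\geq2$ this means $p<\gamma\leq\lfloor p\rfloor+1$. Assume Hypotheses \ref{hyp:A} and \ref{hyp:Z}, and let $u_0\in L^1(\R^N)$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:scl} has a unique kinetic solution $u$, and $u\in C([0,T];L^1(\R^N))$. If also $u_0\in L^2(\R^N)$, then $u\in L^\infty(0,T;L^2(\R^N))$ and $m_T$ is finite.
\item[(ii)] Every generalized kinetic solution with $f_0=\ind_{u_0>\xi}$ equals $\ind_{u>\xi}$.
\item[(iii)] Any two kinetic solutions satisfy $\|(u^1_t-u^2_t)^+\|_{L^1}\leq\|(u^1_0-u^2_0)^+\|_{L^1}$ for every $t\in[0,T]$.
\item[(iv)] Let $A^k$ and $\bZ^k$ satisfy the same hypotheses, with a common control $\omega$ and $\sup_k\|V^k\|_{\gamma-1}<\infty$. If $V^k\to V$ and $\bZ^k\to\bZ$ uniformly and $u_0^k\to u_0$ in $L^1$, then the solutions $u^k$ converge to $u$ in $C([0,T];L^1(\R^N))$.
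\end{enumerate}
\end{theorem}

The second result shows that the condition $\gamma>p$ cannot be relaxed.

\begin{theorem}\label{thm:sharp}
Let $p>1$, $N\geq1$, $K=2$ and $T=1$, and let $\gamma\in(1,p]$ be a noninteger. There are a flux satisfying Hypothesis \ref{hyp:A} with this $\gamma$, a datum $u_0\in C_c^\infty(\R^N)$, numbers $r_k\to0$ and piecewise linear paths $z^k$ with the following properties. The lifts of $z^k$ satisfy
\begin{equation}\label{eq:small}
|Z^{k,w}_{st}|^{1/|w|}\leq C\min\big\{r_k,\ r_k^{1-\gamma/p}|t-s|^{1/p}\big\},\qquad1\leq|w|\leq\lfloor p\rfloor,
\end{equation}
and the corresponding solutions satisfy $\liminf_k\|u^k_1-u_0\|_{L^1}>0$.
\end{theorem}

Here $u^k$ is the entropy solution, which is the unique kinetic solution given by the case $p=1$ of Theorem \ref{thm:main}. The solution driven by the zero path is constant in time, so statement (iv) fails for such $\gamma$. If $\gamma<p$, the paths tend to zero even in the $1/p$-H\"older rough path metric.

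\subsection{Piecewise linear drivers}

\begin{lemma}\label{lem:classical}
Let $z$ be piecewise linear and $u\in C([0,T];L^1(\R^N))$. Suppose that $f=\ind_{u>\xi}$ satisfies
\begin{equation}\label{eq:classical}
f_t(\vp)-f_s(\vp)=\sum_i\int_s^tf_v(L_i\vp)\,\dd z_v^i-m_{st}(\partial_\xi\vp),\qquad\vp\in C_c^\infty(\R^d),
\end{equation}
for all $s<t$, where $(m_t)$ is a nondecreasing family of finite measures with $m_0=0$. Then $u$ is a kinetic solution for the canonical lift of $z$.
\end{lemma}

\begin{proof}
We have
\[
f^\natural_{st}(\vp)=\sum_i\int_s^t(f_v-f_s)(L_i\vp)\,\dd z^i_v-\sum_{2\leq|w|\leq n}Z_{st}^wf_s(L_w\vp).
\]
Since $\|f_v-f_s\|_{L^1}=\|u_v-u_s\|_{L^1}$, it follows that $\|f^\natural_{st}\|_{-\gamma,R}=o(t-s)$, uniformly in $s$.
\end{proof}

We shall use the following classical result \cite{Kru,LPT,Dal}. Suppose that $z$ is piecewise linear, $A$ is smooth, $V\in C_b^\infty$, $\diver_xA(x,0)=0$ and $u_0\in C_c^\infty$. Then Kru\v{z}kov's entropy solution exists, is bounded and compactly supported, and belongs to $C([0,T];L^1)$. It satisfies \eqref{eq:classical} with a finite measure $m_T$.

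\section{Rough conservation laws II: Contraction and reduction}\label{sec:uniq}

\subsection{Plan of the proof}
Let $f^1,f^2$ be generalized kinetic solutions with measures $m^1,m^2$. We put
\[
\bar f^2=1-f^2,\qquad m=m^1+m^2,\qquad F_t(\bx,\by)=f^1_t(\bx)\bar f^2_t(\by),\qquad H_t=f^1_t\bar f_t^2 .
\]
We use the decomposition \eqref{eq:dyadic} twice. Applied to $F$, it gives a local inequality for $H$. Applied to $H$, it removes the localization.

We first note a consequence of \eqref{eq:exp} and Lemma \ref{lem:step}(ii). If $(f,m)$ is any generalized kinetic solution, $|J|\leq\tau$ and $\psi\in C_c^\infty(B_R)$, then
\begin{equation}\label{eq:leaf}
|\Delta_J(f,\psi)+m_J(\partial_\xi\psi)|\lesssim_R\big(\|f_J^\natural\|_{-\gamma,R}+h_J^{p+\delta}\big)\|\psi\|_\gamma .
\end{equation}
The sum of the brackets on the right over $J\in\pi_j(I)$ tends to $0$ as $j\to\infty$.

\subsection{A local inequality on the diagonal}

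\begin{proposition}\label{prop:kato}
If $|I|\leq\tau$, $R\geq1$ and $\vp\in C_c^\infty(B_R)$ is nonnegative, then
\[
\Delta_I(H,\vp)\leq C\big(\|\nabla\vp\|_\infty+h_I^\delta\|\vp\|_\infty\big)\,m_I(B_{R+2})+C_R\,h_I^{p+\delta}\|\vp\|_{C^1}.
\]
\end{proposition}

\begin{proof}
We apply \eqref{eq:dyadic} to $F$ and to the kernel $\mathcal K_\ep$ of \eqref{eq:kernel}. We let $j\to\infty$ first, and then $\ep\to0$.

\smallskip\noindent\emph{Step 1: The double sum.}
Let $\Psi=\mathcal K_\ep\circ(\Theta_J\circ\Phi_J^\la)$, and let $U$ be the field of Lemma \ref{lem:step}(iii) for the interval $J$. By the chain rule,
\[
\partial_\la\Psi=U(\bx)\cdot\nabla_\bx\Psi+U(\by)\cdot\nabla_\by\Psi .
\]
Thanks to \eqref{eq:Theta}, Proposition \ref{prop:comm} applies and gives $|F_{s_J}(\partial_\la\Psi)|\lesssim_Rh_J^{p+\delta}\|\vp\|_{C^1}$. By \eqref{eq:sum}, the double sum in \eqref{eq:dyadic} is bounded by $C_Rh_I^{p+\delta}\|\vp\|_{C^1}$, uniformly in $j$ and $\ep$.

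\smallskip\noindent\emph{Step 2: The last generation.}
Let $J=[s',t']\in\pi_j(I)$, and now set $\Psi=\mathcal K_\ep\circ\Theta_J\geq0$. For fixed $\ep$ and $\vp$, estimate \eqref{eq:Theta} shows that $\|\Psi\|_{\gamma\vee2}$ is bounded independently of $j$ and $J$. Since $\Phi_J$ preserves Lebesgue measure, $\Delta_J(\bar f^2,\cdot)=-\Delta_J(f^2,\cdot)$. Hence
\[
\Delta_J(F,\Psi)=\int\bar f^2_{t'}(\by)\,\Delta_J\big(f^1,\Psi(\cdot,\by)\big)\,\dd\by-\int f^1_{s'}(\bx)\,\Delta_J\big(f^2,\Psi(\Phi_J\bx,\cdot)\big)\,\dd\bx .
\]
Both integrals are over $B_{R+2}$. We insert \eqref{eq:leaf} in each of them. We then replace $\partial_\zeta\Psi(\Phi_J\bx,\by)$ by $\partial_\zeta\Psi(\bx,\by)$, at a cost $O(h_J^\delta m_J(B_{R+2}))$ with a constant depending on $\ep$, $R$ and $\vp$. This yields
\[
\Delta_J(F,\Psi)=-\iint\bar f^2_{t'}(\by)\,\partial_\xi\Psi\,\dd\by\,m_J^1(\dd\bx)+\iint f^1_{s'}(\bx)\,\partial_\zeta\Psi\,\dd\bx\,m^2_J(\dd\by)+e_J,
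\]
where $\sum_{J\in\pi_j(I)}|e_J|\to0$ as $j\to\infty$.

As $\Psi\geq0$, the monotonicity of $f^1$ and $\bar f^2$ gives
\[
\int\bar f^2_{t'}\,\partial_\zeta\Psi\,\dd\by\leq0,\qquad\int f^1_{s'}\,\partial_\xi\Psi\,\dd\bx\geq0 .
\]
Replacing $\partial_\xi\Psi$ and $\partial_\zeta\Psi$ by $\partial^+\Psi$ can therefore only increase the two measure terms. From \eqref{eq:k1} and \eqref{eq:Theta} we get
\[
\Delta_J(F,\Psi)\leq C\big(\|\nabla\vp\|_\infty+h_I^\delta\|\vp\|_\infty\big)\,m_J(B_{R+2})+e_J .
\]
Summing over $J$ and letting $j\to\infty$, we obtain the claimed bound with $\Delta_I(F,\mathcal K_\ep)$ on the left.

\smallskip\noindent\emph{Step 3: The limit $\ep\to0$.}
Let $I=[s,t]$. Then $F_t(\mathcal K_\ep)=\int\vp\,f^1_t\,(\jmath_\ep*\bar f^2_t)$ converges to $H_t(\vp)$. By a measure-preserving change of variables,
\[
F_s(\mathcal K_\ep\circ\Phi_I)=\int\vp\,(f_s^1\circ\Phi_I^{-1})\ \jmath_\ep*(\bar f^2_s\circ\Phi_I^{-1})\longrightarrow H_s(\vp\circ\Phi_I).\qedhere
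\]
\end{proof}

\subsection{Removal of the cut-off}
From now on $\vp_R=\vp_1(\cdot/R)$, where $\vp_1\in C_c^\infty(B_2)$ takes values in $[0,1]$ and equals $1$ on $B_1$.

\begin{proposition}\label{prop:contr}
The function $t\mapsto\|f^1_t(1-f_t^2)\|_{L^1}$ is nonincreasing.
\end{proposition}

\begin{proof}
Since $0\leq H\leq|\chi^1|+|\chi^2|$, the number $\Lambda=\sup_t\|H_t\|_{L^1}$ is finite. Let $I=[s,t]$ with $|I|\leq\tau$, and apply \eqref{eq:dyadic} to $H$ and $\vp_R$. The functions $\vp_R\circ\Theta_J$ take values in $[0,1]$, are supported in $B_{2R+1}$, and have gradients bounded by $C/R$. Proposition \ref{prop:kato}, used on each $J$, gives
\[
\Delta_I(H,\vp_R)\leq\sum_{J\in\pi_j(I)}\Big(C(R^{-1}+h_J^\delta)\,m_J(B_{2R+3})+C_Rh_J^{p+\delta}\Big)+C\Lambda R^{-1}.
\]
Letting $j\to\infty$, we find
\[
H_t(\vp_R)-H_s(\vp_R\circ\Phi_I)\leq CR^{-1}\big(m_T(B_{2R+3})+\Lambda\big).
\]
The right-hand side tends to $0$ as $R\to\infty$, by Definition \ref{def:sol}(a). Dominated convergence gives $\|H_t\|_{L^1}\leq\|H_s\|_{L^1}$.
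\end{proof}

\begin{corollary}\label{cor:uniq}
A generalized kinetic solution with $f_0=\ind_{u_0>\xi}$ is of the form $\ind_{u>\xi}$ for a kinetic solution $u$. Theorem \ref{thm:main}(iii) holds, and in particular kinetic solutions are unique.
\end{corollary}

\begin{proof}
Taking $f^1=f^2=f$ shows that $f_t(1-f_t)=0$ a.e., for every $t$. A kinetic function with values in $\{0,1\}$ equals $\ind_{u_t>\xi}$, with $u_t=\int\chi_t\,\dd\xi$. For two kinetic solutions, $\|f^1_t(1-f^2_t)\|_{L^1}=\|(u^1_t-u^2_t)^+\|_{L^1}$.
\end{proof}

\section{Rough conservation laws III: A priori bounds}\label{sec:apriori}

The constants in this section do not depend on the local norms of $A$. We set $\delta'=\delta\min\{1,\gamma-1\}$.

\begin{proposition}\label{prop:apriori}
Let $u$ be a kinetic solution. For all $t\in[0,T]$ and $R\geq1$,
\begin{gather}
\|u_t\|_{L^1}\leq\|u_0\|_{L^1},\qquad\int u_t\,\dd x=\int u_0\,\dd x,\label{eq:L1}\\
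m_T(B_R)\leq2\int|u_0|\min\{|u_0|,R+2\}\,\dd x+C\|u_0\|_{L^1},\label{eq:mR}\\
\|u_t\|_{L^2}^2+m_t(\R^d)\leq\|u_0\|_{L^2}^2+C\|u_0\|_{L^1}.\label{eq:L2}
\end{gather}
Moreover, if $|I|\leq\tau$, then
\begin{equation}\label{eq:rem}
\|f^\natural_I\|_{-\gamma,R}\lesssim h_I^{p+\delta}\|u_0\|_{L^1}+h_I^{\delta'}m_I(B_{R+1}).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The equation for $\chi$.}
For $1\leq|w|\leq n$ we have $L_w\vp=\diver(V_{i_1}\psi)$ for some $\psi\in C_c^1$. Since $\diver_xA(x,0)=0$, the integral of this function over $\{\xi<0\}$ vanishes. Thus $\ind_{\xi<0}$ satisfies \eqref{eq:exp} with no measure and no remainder, and $u=0$ is a kinetic solution. Corollary \ref{cor:uniq} now gives $\|\chi_t\|_{L^1}=\|u_t\|_{L^1}\leq\|u_0\|_{L^1}$.

It also follows that $\chi$ satisfies \eqref{eq:exp} and \eqref{eq:leaf}, with the same $m$ and $f^\natural$ as $f$. Let $I=[s,t]$ with $|I|\leq\tau$. By Lemma \ref{lem:dyadic}, for every $\vp\in C_c^\infty(\R^d)$,
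\begin{equation}\label{eq:key}
\limsup_{j\to\infty}\Big|\Delta_I(\chi,\vp)+\sum_{J\in\pi_j(I)}m_J\big(\partial_\xi(\vp\circ\Theta_J)\big)\Big|\lesssim h_I^{p+\delta}\|u_0\|_{L^1}\|\nabla\vp\|_\infty .
\end{equation}
The choice $\vp=\vp_L$, with $L\to\infty$, gives conservation of mass by Definition \ref{def:sol}(a).

\smallskip\noindent\emph{Step 2: The remainder.}
Let $\vp\in C_c^\infty(B_R)$ with $\|\vp\|_\gamma\leq1$. By \eqref{eq:Theta},
\[
|\partial_\xi(\vp\circ\Theta_J)-\partial_\xi\vp|\lesssim h_I^{\delta'}\ind_{B_{R+1}} .
\]
By Lemma \ref{lem:step}(ii), $f^\natural_I(\vp)=\Delta_I(\chi,\vp)+m_I(\partial_\xi\vp)+O(h_I^{p+\delta}\|u_0\|_{L^1})$. Hence \eqref{eq:rem} follows from \eqref{eq:key}.

\smallskip\noindent\emph{Step 3: The kinetic measure.}
Take a smooth odd function $\phi=\phi(\xi)$ with $0\leq\phi'\leq1$, $\phi'=1$ on $[-R-1,R+1]$ and $|\phi|\leq R+2$. Let $\vp=\phi\,\vp_L$ with $L\geq R$, so that $\|\nabla\vp\|_\infty\lesssim1$. By \eqref{eq:Theta}, the $\xi$-derivative of the last component of $\Theta_J$ is at least $1/2$. Therefore
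\[
\partial_\xi(\vp\circ\Theta_J)\geq\tfrac12\ind_{|\xi|\leq R}\ind_{B_{L-1}}-CRL^{-1}\ind_{B_{2L+1}} .
\]
We insert this in \eqref{eq:key} and let $L\to\infty$. Since $|\phi\circ\Phi_I-\phi|\leq1$, we obtain
\[
\chi_t(\phi)+\tfrac12m_{st}(\{|\xi|\leq R\})\leq\chi_s(\phi)+C\|u_0\|_{L^1}.
\]
Summing over a bounded number of intervals extends this to $s=0$ and any $t\leq T$. Finally,
\[
\tfrac12\int_{|u_t|\leq R}u_t^2\,\dd x\leq\chi_t(\phi),\qquad\chi_0(\phi)\leq\int\min\big\{\tfrac12u_0^2,\,(R+2)|u_0|\big\}\,\dd x .
\]
This gives \eqref{eq:mR}, and also \eqref{eq:L2} as $R\to\infty$.
\end{proof}

\section{Rough conservation laws IV: Existence and stability}\label{sec:exist}

\begin{proposition}\label{prop:compact}
Let $(A^k,\bZ^k,u_0^k)$ converge to $(A,\bZ,u_0)$ as in Theorem \ref{thm:main}(iv), and suppose that each of these triples has a kinetic solution $u^k$. Then $(A,\bZ,u_0)$ has a kinetic solution $u$, and $\ind_{u^k_t>\xi}\to\ind_{u_t>\xi}$ in $L^1_\loc(\R^d)$ for every $t$.
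\end{proposition}

\begin{proof}
The bounds of Proposition \ref{prop:apriori} hold uniformly in $k$. For $0\leq\psi\in C_c(\R^d)$, the functions $t\mapsto m^k_t(\psi)$ are monotone and uniformly bounded. By Helly's theorem and a diagonal argument, along a subsequence $m^k_t\to m_t$ vaguely for every $t$.

For $\vp\in C_c^\infty(\R^d)$, the functions $t\mapsto f^k_t(\vp)+m^k_t(\partial_\xi\vp)$ are equicontinuous, by \eqref{eq:exp} and \eqref{eq:rem}. Along a further subsequence we thus have $f^k_t\to f_t$ weakly-$*$ in $L^\infty(\R^d)$ for every $t$. Each $f_t$ is a kinetic function with $\|\chi_t\|_{L^1}\leq\|u_0\|_{L^1}$, and $f_0=\ind_{u_0>\xi}$. The bound \eqref{eq:mR} passes to the limit. Its right-hand side is $o(R)$ by dominated convergence, which gives Definition \ref{def:sol}(a).

By interpolation, $V^k\to V$ in $C_b^{n-1}$. So $L^k_w\vp\to L_w\vp$ uniformly for $|w|\leq n$, and every term of \eqref{eq:exp} converges. From \eqref{eq:rem} we get
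\[
\|f_I^\natural\|_{-\gamma,R}\lesssim h_I^{p+\delta}\|u_0\|_{L^1}+h_I^{\delta'}m_I(B_{R+2}),\qquad|I|\leq\tau,
\]
which implies Definition \ref{def:sol}(b).

By Corollary \ref{cor:uniq}, $f=\ind_{u>\xi}$ for the unique kinetic solution $u$. Hence the whole sequence converges. Weak-$*$ convergence of indicator functions to an indicator function implies convergence in $L^1_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Existence.}
Set $A^k=\varrho_{1/k}*A-(\varrho_{1/k}*A)(\cdot,0)$. These fluxes are smooth and satisfy Hypothesis \ref{hyp:A}. The fields $V^k$ belong to $C_b^\infty$, are bounded in $\Lip^{\gamma-1}$, and converge uniformly to $V$, because $\diver_xA(x,0)=0$. Take piecewise linear paths $z^k$ as in (F3), and $u_0^k\in C_c^\infty$ converging to $u_0$ in $L^1$.

By Lemma \ref{lem:classical}, the corresponding entropy solutions are kinetic solutions. Proposition \ref{prop:compact} then gives a kinetic solution $u$. Together with Corollary \ref{cor:uniq} and \eqref{eq:L2}, this proves (i), (ii) and (iii), except for continuity in time.

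\smallskip\noindent\emph{Step 2: Convergence at a fixed time.}
Consider any sequence as in (iv), and fix $t$. Suppose first that all the data $u_0^k$ are nonnegative. Then $\chi^k_t\geq0$ by (iii), $\chi^k_t\to\chi_t$ in $L^1_\loc$, and $\int\chi^k_t\to\int\chi_t$ by \eqref{eq:L1}. It follows that $\chi_t^k\to\chi_t$ in $L^1(\R^d)$. The same holds for nonpositive data.

In general, $u^k$ lies between the solutions with data $\min\{u_0^k,0\}$ and $\max\{u_0^k,0\}$. So $|\chi^k_t|$ is dominated by a sequence that converges in $L^1(\R^d)$. Hence $\|u^k_t-u_t\|_{L^1}=\|\chi^k_t-\chi_t\|_{L^1}\to0$.

\smallskip\noindent\emph{Step 3: Uniformity in time.}
Let $t_k\to t$. The paths $\bZ^k$ stopped at $t_k$ converge uniformly to $\bZ$ stopped at $t$, with the same control. The stopped solutions are kinetic solutions for the stopped paths. Step 2, applied at time $T$, therefore gives $u^k_{t_k}\to u_t$ in $L^1$.

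For a constant sequence of triples this says that $u\in C([0,T];L^1)$. For a general sequence it then gives the uniform convergence in (iv).
\end{proof}

\begin{remark}
Suppose that $\diver_xA\equiv0$ and $u_0\in L^1\cap L^\infty$. Then it is enough that $V$ be of class $\Lip^{\gamma-1}$ on each strip $\{|\xi|\leq M\}$ to obtain a unique bounded kinetic solution. Indeed, replace $A$ by $\theta(\xi)(A-A(\cdot,0))$, where $\theta$ is a cut-off equal to $1$ near the ranges of the solutions considered and near $0$. This does not change the equation for $\chi$, and the approximations of Step 1 obey the maximum principle. Fluxes such as $c_i(x)u^2$ with divergence-free $c_i\in\Lip^\gamma$ are thus covered.
\end{remark}

\section{Rough conservation laws V: Optimality}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. As in the examples of \cite{Davie}, the mechanism is a resonance between small loops of the path and oscillations of the coefficients. Let $n=\lfloor p\rfloor$, so that $0<\gamma-1<n$.

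\smallskip\noindent\emph{Step 1: The flux.}
Let $r_j=2^{-j^2}$. Let $\eta\in C_c^\infty(\R^N)$ be nonzero and supported in $\{|x|<1\}$, with $0\leq\eta\leq1$. Let $\sigma$ be smooth, with $\sigma=0$ on $(-\infty,0]$ and $\sigma=1$ on $[1,\infty)$. We set
\[
g(x)=\eta(x)\sum_{j\geq1}r_j^\gamma\sin(x_1/r_j),\qquad A_1(x,\xi)=\xi e_1,\qquad A_2(x,\xi)=g(x)\sigma(\xi)e_1 .
\]
Since $\gamma$ is not an integer, the lacunary series belongs to $\Lip^\gamma$. Thus Hypothesis \ref{hyp:A} holds. We write $G=\partial_1g$.

\smallskip\noindent\emph{Step 2: The paths.}
In $\R^2$, let $\Gamma_0$ be the unit segment in the second direction and $\Sigma$ the segment of length $\pi$ in the first direction. Define $\Gamma_{l+1}$ as the concatenation of $\Sigma$, $\Gamma_l$, $\Sigma$ reversed and $\Gamma_l$ reversed. The signature of $\Gamma_n$ is a group commutator of order $n+1$, so it is trivial up to level $n$. By induction on $l$, for the dilated path $r_k\Gamma_l$ started at the origin,
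\begin{equation}\label{eq:loop}
\int_{r_k\Gamma_l}G(y+z^1e_1)\,\dd z^2=r_k\,D_k^lG(y),\qquad\text{where }D_kG=G(\cdot+\pi r_ke_1)-G .
\end{equation}

Let $z^k$ run $M_k=\lfloor r_k^{-\gamma}\rfloor$ times through the loop $r_k\Gamma_n$, at constant speed on $[0,1]$. Complete loops do not contribute to the signature up to level $n$. After they are removed, the part of $z^k$ over $[s,t]$ has length at most $Cr_k\min\{1,M_k|t-s|\}$. Since $\min\{1,a\}\leq a^{1/p}$, this proves \eqref{eq:small}.

\smallskip\noindent\emph{Step 3: The resonance.}
Let $G_j=\partial_1\big(r_j^\gamma\eta\sin(x_1/r_j)\big)$, so that $G=\sum_jG_j$. We have
\[
\|D^n_kG_j\|_\infty\lesssim r_j^{\gamma-1}\min\{1,(r_k/r_j)^n\}.
\]
As $0<\gamma-1<n$ and $r_{j+1}/r_j\to0$, the sum of these bounds over $j\neq k$ is $o(r_k^{\gamma-1})$. For $j=k$,
\[
D_k^nG_k=(-2)^nr_k^{\gamma-1}\eta\cos(x_1/r_k)+O(r_k^\gamma).
\]
An incomplete loop contributes $O(r_k)$ to the integral in \eqref{eq:loop}. Therefore, uniformly in $t$ and $y$,
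\begin{equation}\label{eq:P}
P^k_t(y):=\int_0^tG(y+z^{k,1}_se_1)\,\dd z^{k,2}_s=(-2)^n\,t\,\eta(y)\cos(y_1/r_k)+o(1).
\end{equation}
For large $k$, the function $P^k_t$ is supported in $\{|y|\leq2\}$.

\smallskip\noindent\emph{Step 4: The solutions.}
Choose $u_0\in C_c^\infty(\R^N)$ equal to $2^n+2$ on $\{|x|\leq2\}$, and set
\[
u^k_t(x)=(u_0-P^k_t)(x-z^{k,1}_te_1).
\]
By \eqref{eq:P}, for large $k$ we have $u^k\geq1$ on the support of $g$. Let $f=\ind_{u^k>\xi}$. Differentiating in the variable $y=x-z_t^{k,1}e_1$ gives
\[
\frac{\dd}{\dd t}f_t(\vp)=f_t(\partial_1\vp)\,\dot z^{k,1}_t-\dot z^{k,2}_t\int G(x)\,\vp(x,u^k_t(x))\,\dd x .
\]
On the other hand, $L_1\vp=\partial_1\vp$ and $L_2\vp=\sigma'\,\partial_1(g\vp)-\partial_\xi(G\sigma\vp)$. The first term of $L_2\vp$ is supported in the closure of $\{f_t=1\}$ and has integral zero. Since $\sigma(u^k)=1$ on the support of $G$, we find
\[
f_t(L_2\vp)=-\int G(x)\,\vp(x,u^k_t(x))\,\dd x .
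\]
Thus \eqref{eq:classical} holds with $m=0$, and $u^k$ is the solution driven by $z^k$. Finally $z^k_1=0$, and \eqref{eq:P} gives
\[
\|u^k_1-u_0\|_{L^1}=\|P^k_1\|_{L^1}\longrightarrow\frac{2^{n+1}}{\pi}\int\eta\,\dd x>0 .
\]
This proves Theorem \ref{thm:sharp}.\qed

\end{document}
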